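\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\term}{\mathcal{L}}
\newcommand{\Term}{\mathit{Term}}
\newcommand{\In}{\mathit{In}}
\newcommand{\Out}{\mathit{Out}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\mart}{\mathbf{m}}
\newcommand{\zv}{\mathbf{0}}
\newcommand{\ov}{\mathbf{1}}

\begin{document}
\title{A Short Proof of the Linear--Quadratic Dichotomy for Probabilistic
VASS with Nondeterminism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof of the Dichotomy for Probabilistic VASS}
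\institute{}
\maketitle

\begin{abstract}
A VASS Markov decision process is a finite-state Markov decision process whose
transitions add integer vectors to a tuple of counters. It terminates when a
counter becomes negative. Br\'azdil, Chatterjee, Ku\v{c}era, Novotn\'y, and
Velan proved that, in the strongly connected case, the worst expected
termination time from configurations of size $n$ is either $\bigO(n)$ or
$\Omega(n^2)$, and that the two cases can be told apart in polynomial time.
They also showed that in the second case $n^{2-\varepsilon}$ steps can be
survived with probability tending to one. We give a short, self-contained proof
of this theorem. It uses a convergent subsequence, a square system of linear
equations, and Kolmogorov's inequality. It also gives more: in the nonlinear
case one strategy, independent of $n$, terminates within $t$ steps with
probability $\bigO(t/n^2)$.
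\end{abstract}

\section{Introduction}

\textbf{Probabilistic Programs \& VASS.}
Vector addition systems with states (VASS) serve as abstractions of programs
with unbounded integer variables~\cite{SZV}. Variables become counters and
conditionals become nondeterministic choices. If the program also tosses coins,
its abstraction is a Markov decision process with counters, called a
\emph{VASS MDP}.

\smallskip\noindent
\textbf{Termination Complexity.}
The first question about the running time of such a model is whether it is
linear in the initial counter values. Br\'azdil, Chatterjee, Ku\v{c}era,
Novotn\'y, and Velan~\cite{BCKNV} showed that this is decidable in polynomial
time for strongly connected VASS MDPs, and that a running time which is not
linear is at least quadratic. Their algorithm and upper bound rest on the
theory of multiple mean-payoff objectives~\cite{BBCFK}, hyperplane separation,
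and a supermartingale derived from the mean-payoff linear program. Their lower
bound turns a geometric lemma of~\cite{BCKNVZ} into a strategy for each~$n$.
That strategy interrupts and later resumes several Markov chains. The resumed
runs are reassembled and analysed with a martingale for one-counter
automata~\cite{BKK}, and the paths between them are estimated separately.

\smallskip\noindent
\textbf{Our Setting.}
We keep the model of~\cite{BCKNV}, including history-dependent randomized
strategies. Our subject is their main result, Theorem~1 of~\cite{BCKNV}, in
which nondeterminism is \emph{demonic}, i.e., tries to delay termination.

\smallskip\noindent
\textbf{Our Results.}
We prove that theorem in full, by showing that three conditions are equivalent:
\begin{enumerate}
\item the expected termination time is not linear;
\item some stationary flow through the transitions has a non-negative effect on
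every counter;
\item under some fixed strategy, a computation starting with all counters equal
to $n$ terminates within $t$ steps with probability $\bigO(t/n^2)$.
\end{enumerate}
The second condition is a linear program, and the third contains both lower
bounds of~\cite{BCKNV}. Two observations keep the proof short. First, a flow is
obtained directly as a limit of expected transition counts, so we need no
ranking function, duality, or mean-payoff theory. Second, each component of a
flow extends to a strategy whose Poisson equation is solvable on \emph{all}
states. Travel between components then needs no analysis of its own, and one
martingale describes the whole computation.

\smallskip\noindent
\textbf{Paper Organization.}
Section~\ref{sec-prelim} fixes notation. The theorem is stated in
Section~\ref{sec-main}, outlined in Section~\ref{sec-outline}, and proved in
Sections~\ref{sec-alg} and~\ref{sec-lower}. Sections~\ref{sec-angel}
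and~\ref{sec-general} are supplements, which apply the same lemmas to angelic
nondeterminism and to DAG-like systems.

\smallskip\noindent
\textbf{Related Work.}
The dichotomy for non-probabilistic VASS is from~\cite{BCKNVZ}. After
\cite{BCKNV}, the closest work is that of Ajdar\'ow and Ku\v{c}era~\cite{AK}.
They prove a linear--quadratic dichotomy for high-probability estimates, which
covers counter values as well as time and allows a loss of $\varepsilon$ in the
exponent. Their proof extends Zuleger's duality~\cite{Zuleger} between
multicycles and ranking functions. Our flow constraints are their system~(I),
normalized. Ajdar\'ow~\cite{Aj25,Aj26} uses such flows, and their decomposition
into components, to study polynomial estimates of higher degree. We do not
address these more general questions.

The individual tools below are classical. Limits of expected transition
frequencies and the Poisson equation are standard for average-reward
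MDPs~\cite{Puterman}, and the associated martingale was applied to counter
systems in~\cite{BKK,BCKNV}. Cycling through the components of a witness is
also the idea behind the lower bounds of~\cite{BCKNVZ,BCKNV}. Time-sharing
between stationary strategies was studied by Altman and Shwartz~\cite{AS}.
Mannor and Tsitsiklis~\cite{MT} show that every flow is the limit frequency of
some strategy, and stages of growing length are used for energy MDPs
in~\cite{BKN}. Our contribution is the way these tools are combined.

\section{Preliminaries}
\label{sec-prelim}

Vectors are compared componentwise. We write $\zv$, $\ov$, and $\bn$ for the
vectors with all components equal to $0$, $1$, and $n$. Besides elementary
analysis and linear algebra, the proof of the main theorem uses two textbook
facts.
\begin{description}
\item[(LP)] Rational linear programs can be tested for feasibility, and solved,
in polynomial time~\cite{Schrijver}.
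\item[(K)] Kolmogorov's inequality for martingales~\cite{Williams}: if
$m_0=0,m_1,m_2,\ldots$ is a real martingale with $|m_s-m_{s-1}|\le B$ for all
$s$, then for every $a>0$,
\[
\calP\Big[\max_{s\le t}|m_s|\ge a\Big]\ \le\ \Exp[m_t^2]/a^2\ \le\ B^2t/a^2 .
\]
\end{description}

\subsection{VASS Markov Decision Processes}

\begin{definition}
A \emph{VASS MDP} of dimension $d\ge1$ is a tuple $\A=(Q,(Q_n,Q_p),T,P)$. The
finite set $Q\neq\emptyset$ of states is partitioned into
\emph{nondeterministic} states $Q_n$ and \emph{probabilistic} states $Q_p$, and
$T\subseteq Q\times\Z^d\times Q$ is a finite set of transitions. The sets of
transitions entering and leaving a state $q$ are $\In(q)$ and $\Out(q)$, and we
require $\Out(q)\ne\emptyset$. For each $q\in Q_p$, the function $P$ gives a
probability distribution on $\Out(q)$ with positive rational values.
\end{definition}

Numbers are encoded in binary. The \emph{update} of $e=(p,\bu,q)$ is
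$\bu_e=\bu$. We call $\A$ \emph{strongly connected} if its graph is.

A \emph{strategy} maps each finite path ending in a state $q\in Q_n$ to a
distribution on $\Out(q)$. It is \emph{Markovian} if this distribution depends
only on~$q$. For a Markovian strategy $\sigma$, we write $\sigma(e)$ for the
probability of taking $e$ from its source state. In particular,
$\sigma(e)=P(e)$ if that state is probabilistic.

\subsection{Termination Complexity}

A \emph{configuration} $p\bv\in Q\times\Z^d$ has \emph{size} $\max_c|\bv(c)|$.
An initial configuration $p\bv$ and a strategy $\sigma$ generate a random
infinite path $p_0,\bu_1,p_1,\bu_2,\ldots$ with $p_0=p$. Its law is
$\calP^\sigma_{p\bv}$, with expectation $\Exp^\sigma_{p\bv}$. The counter
values are $\bv_t=\bv+\bu_1+\dots+\bu_t$, and $\Term$ is the least $t$ with
$\bv_t\not\ge\zv$, or $\infty$ if there is none. Note that the path continues
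after termination. The \emph{demonic} and \emph{angelic} termination
complexities are
\[
\term_d(n)=\max_{p\bv}\,\sup_\sigma\,\Exp^\sigma_{p\bv}[\Term],\qquad
\term_a(n)=\max_{p\bv}\,\inf_\sigma\,\Exp^\sigma_{p\bv}[\Term],
\]
where $p\bv$ ranges over the configurations of size $n$. Both may be infinite.

\section{Linearity of Demonic Termination Time}
\label{sec-main}

Our goal is the following result.

\begin{theorem}[Br\'azdil et al.~\cite{BCKNV}]
\label{thm-main}
For a strongly connected VASS MDP, it is decidable in polynomial time whether
$\term_d(n)\in\bigO(n)$. If $\term_d(n)\notin\bigO(n)$, then
$\term_d(n)\in\Omega(n^2)$ and, for every $\varepsilon>0$,
\[
\lim_{n\to\infty}\ \sup_{p,\sigma}\
\calP^\sigma_{p\bn}[\Term\ge n^{2-\varepsilon}]\ =\ 1 .
\]
\end{theorem}

For $x\in\R^T$ and $E\subseteq T$, put $x(E)=\sum_{e\in E}x(e)$ and
$\Delta(x)=\sum_{e\in T}x(e)\,\bu_e$.

\begin{definition}
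A \emph{flow} is a non-negative vector $x\in\R^T$ such that
\begin{align}
x(T)&=1, \tag{F1}\\
x(\In(q))&=x(\Out(q)) &&\text{for all } q\in Q, \tag{F2}\\
x(e)&=P(e)\cdot x(\Out(q)) &&\text{for all } q\in Q_p,\ e\in\Out(q). \tag{F3}
\end{align}
It is \emph{sustainable} if $\Delta(x)\ge\zv$.
\end{definition}

\begin{proposition}
\label{prop-main}
For a strongly connected VASS MDP, the following are equivalent.
\begin{enumerate}
\item[(a)] $\term_d(n)\notin\bigO(n)$.
\item[(b)] There is a sustainable flow.
\item[(c)] There are a strategy $\eta$ and a constant $C>0$ such that
\begin{equation}
\label{eq-tail}
\calP^\eta_{p\bn}[\Term\le t]\ \le\ Ct/n^2
\end{equation}
for all $p\in Q$, all $n\ge1$, and all real $t\ge0$.
\end{enumerate}
\end{proposition}

Taking $t=n^2/(2C)$ in~\eqref{eq-tail} gives
$\term_d(n)\ge t\cdot\calP^\eta_{p\bn}[\Term>t]\ge n^2/(4C)$. In particular,
(c) implies~(a). Taking $t=n^{2-\varepsilon}$ gives
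$\calP^\eta_{p\bn}[\Term\ge n^{2-\varepsilon}]\ge1-Cn^{-\varepsilon}$. Finally,
(b) is decidable in polynomial time by~(LP). So Theorem~\ref{thm-main} follows
from the proposition, and it remains to prove (a)$\Rightarrow$(b) and
(b)$\Rightarrow$(c).

\begin{remark}
By~\eqref{eq-tail}, any threshold in $o(n^2)$ can replace $n^{2-\varepsilon}$
in Theorem~\ref{thm-main}. Whether a threshold $\alpha n^2$ with a constant
$\alpha>0$ also works was left open in~\cite{BCKNV}. The symmetric random walk
shows that in general it does not. Take one probabilistic state with loops $+1$
and $-1$, each of probability $\frac12$. Its flow is sustainable. The event
$\Term\ge\alpha n^2$ requires a non-negative counter at time
$\lceil\alpha n^2\rceil-1$. By the central limit theorem, the probability of
this tends to a number smaller than one.
\end{remark}

\subsection{Outline of Techniques}
\label{sec-outline}

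Suppose that computations from configurations of size $n$ can last much longer
than $n$ steps on average. They lose only $\bigO(n)$ in each counter, so their
loss per step tends to zero. Their transition frequencies therefore accumulate
at a sustainable flow.

Conversely, a sustainable flow can be followed as a Markovian strategy. The
obstacle is that the flow may have several components, none of which is
sustainable alone.

\begin{example}
The system $\A_1$ of~\cite{BCKNV} has nondeterministic states $q_1,q_2$, joined
in both directions by transitions with update $(-1,-1)$. From $q_i$ one can
also move, with update $\zv$, to a probabilistic state $p_i$. This state
returns to $q_i$ along one of two equally likely transitions, with updates
$(-1,0),(0,1)$ for $i=1$ and $(0,-1),(1,0)$ for $i=2$. Give weight $\frac14$ to
the transitions from $q_i$ to $p_i$ and weight $\frac18$ to those leaving
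$p_i$. This is a sustainable flow. Its components $\{q_1,p_1\}$ and
$\{q_2,p_2\}$ have average updates $(-\frac14,\frac14)$ and
$(\frac14,-\frac14)$ per step. Staying in one component drains a counter, while
moving between them costs a unit of both.
\end{example}

We visit the components in rounds, with round $j$ lasting about $j$ steps. Up
to time $t$ there are then three sources of loss. The $\bigO(\sqrt t)$
completed rounds cost a constant each, the unfinished round has length
$\bigO(\sqrt t)$, and the random fluctuations are of order $\sqrt t$. Counters
that start at $n$ thus last for order $n^2$ steps.

\subsection{The Algorithm}
\label{sec-alg}

The algorithm answers ``linear'' exactly when there is no sustainable flow. The
next lemma is the implication (a)$\Rightarrow$(b), and shows that this answer
is sound. Let $U$ be the largest absolute value of a component of an update.

\begin{lemma}
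\label{lem-limit}
If $\term_d(n)\notin\bigO(n)$, then there is a sustainable flow.
\end{lemma}
\begin{proof}
For each integer $j\ge1$, there are a configuration $p\bv$ of some size
$n_j\ge1$ and a strategy $\sigma$ with $\Exp^\sigma_{p\bv}[\Term]>jn_j$. By
monotone convergence, there is an integer $H$ such that $\tau=\min(\Term,H)$
also has expectation greater than $jn_j$. Let $y_j(e)$ be the expected number
of occurrences of $e$ in the first $\tau$ steps. Then $y_j(T)>jn_j$, and:
\begin{enumerate}
\item[(i)] $|y_j(\In(q))-y_j(\Out(q))|\le1$ for all $q$. Indeed, a finite path
enters and leaves $q$ equally often, up to a difference of one.
\item[(ii)] $y_j$ satisfies (F3). Indeed, for $q\in Q_p$ the event
$\{\tau>s,\ p_s=q\}$ is determined by the first $s$ steps. Given this event,
the next transition is $e\in\Out(q)$ with probability $P(e)$. Now sum over~$s$.
\item[(iii)] $\Delta(y_j)=\Exp^\sigma_{p\bv}[\bv_\tau]-\bv\ge-(U+n_j)\ov$.
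Indeed, $\tau\ge1$ because its expectation is positive and so $\bv\ge\zv$.
Also $\bv_{\tau-1}\ge\zv$, whence $\bv_\tau\ge-U\ov$.
\end{enumerate}
Hence $x_j=y_j/y_j(T)$ satisfies (F1) and (F3), satisfies (F2) up to an error
of $1/j$, and has $\Delta(x_j)\ge-\frac{U+1}{j}\ov$. The vectors $x_j$ lie in
$[0,1]^T$, so a subsequence converges. Its limit is a sustainable flow.\qed
\end{proof}

\subsection{Quadratic Lower Bound}
\label{sec-lower}

We now prove (b)$\Rightarrow$(c). We start with the solvability of the Poisson
equation, a standard fact whose proof takes a few lines.

\begin{lemma}
\label{lem-poisson}
Let $\sigma$ be a Markovian strategy under which some state $r$ is reached with
positive probability from every state. Then there are $\bg\in\R^d$ and
$\bh\colon Q\to\R^d$ such that, for every $p\in Q$,
\begin{equation}
\label{eq-poisson}
\sum_{e=(p,\bu,q)\in\Out(p)}\sigma(e)\,\big(\bu+\bh(q)-\bh(p)\big)\ =\ \bg .
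\end{equation}
\end{lemma}
\begin{proof}
The counters can be treated separately, so let $d=1$. With $h(r)=0$ fixed,
\eqref{eq-poisson} is a system of $|Q|$ linear equations in $|Q|$ unknowns. It
suffices to show that the homogeneous system, in which all updates are zero,
has only the zero solution. There, the equation at a maximum of $h$ gives
$g\le0$, and the equation at a minimum gives $g\ge0$. So $g=0$. It follows that
every $\sigma$-successor of a maximum of $h$ is again a maximum, and hence $r$
is a maximum. Likewise $r$ is a minimum, so $h=0$.\qed
\end{proof}

\noindent
\textbf{From Flows to Strategies.}

\begin{lemma}
\label{lem-split}
Let $x$ be a flow of a strongly connected VASS MDP. There are Markovian
strategies $\sigma_1,\ldots,\sigma_k$, solutions $(\bg_i,\bh_i)$
of~\eqref{eq-poisson} for $\sigma_i$, and weights $\lambda_i>0$ such that
$\sum_i\lambda_i=1$ and $\sum_i\lambda_i\bg_i=\Delta(x)$.
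\end{lemma}
\begin{proof}
Call a transition $e$ \emph{used} if $x(e)>0$. Let $S_1,\ldots,S_k$ be the
strongly connected components of the graph formed by the used transitions and
their endpoints. Every used transition $(p,\bu,q)$ lies inside one component.
To see this, let $R$ be the set of states reachable from $q$ along used
transitions. No used transition leaves $R$. Summing (F2) over $R$ shows that
none enters $R$, so $p\in R$.

Let $T_i$ be the set of used transitions inside $S_i$, and put
$\lambda_i=x(T_i)$. For $p\in S_i$ we have $x(\Out(p))>0$ by~(F2), and we
define $\sigma_i(e)=x(e)/x(\Out(p))$ for $e\in\Out(p)$. By (F3), this agrees
with $P$ when $p$ is probabilistic. In nondeterministic states outside $S_i$,
let $\sigma_i$ choose uniformly. Under $\sigma_i$, any fixed $r\in S_i$ is
reached with positive probability from every state: follow a path of $\A$ until
it first meets $S_i$, and continue along $T_i$. So Lemma~\ref{lem-poisson}
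provides $(\bg_i,\bh_i)$. Multiplying~\eqref{eq-poisson} by $x(\Out(p))$ and
summing over $p\in S_i$ gives
\[
\lambda_i\bg_i\ =\ \sum_{e\in T_i}x(e)\,\bu_e
\ +\ \sum_{q\in S_i}\big(x(\In(q))-x(\Out(q))\big)\,\bh_i(q).
\]
The last sum vanishes by (F2). Summing over $i$ finishes the proof.\qed
\end{proof}

Apply Lemma~\ref{lem-split} to a sustainable flow $x$, and define the strategy
$\eta$ as follows.
\begin{quote}
Play in \emph{rounds} $j=1,2,\ldots$, each consisting of \emph{phases}
$i=1,\ldots,k$. In phase $i$ of round $j$, follow $\sigma_i$ for exactly
$\lceil\lambda_ij\rceil$ steps, starting from whichever state the previous
phase ended in.
\end{quote}
Thus $\eta$ looks only at the current state and the number of steps taken.

\smallskip\noindent
\textbf{Lower Bound.}

\begin{lemma}
\label{lem-rounds}
There is a constant $B>0$ with the following property. Under $\eta$, from any
initial configuration, there is an $\R^d$-valued martingale
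$\mart_0=\zv,\mart_1,\ldots$ whose components change by at most $B$ per step
and which satisfies
\begin{equation}
\label{eq-path}
\bv_t\ \ge\ \bv_0+\mart_t-B\sqrt t\cdot\ov\qquad\text{for all } t\in\N.
\end{equation}
\end{lemma}
\begin{proof}
Let $K\ge1$ bound the absolute values of the components of all updates, all
$\bg_i$, and all $\bh_i(q)$. Let $i(s)$ be the phase of step $s$, which does
not depend on the path, and put
\begin{equation}
\label{eq-mart}
\mart_t\ =\ \sum_{s=1}^t
\big(\bu_s+\bh_{i(s)}(p_s)-\bh_{i(s)}(p_{s-1})-\bg_{i(s)}\big).
\end{equation}
Since~\eqref{eq-poisson} holds in every state, the $s$-th summand has mean
$\zv$ given the first $s-1$ steps. So $\mart_t$ is a martingale, and its
components change by at most $4K$ per step. It remains to bound
\[
\bv_t-\bv_0-\mart_t\ =\ \sum_{s=1}^t
\big(\bg_{i(s)}+\bh_{i(s)}(p_{s-1})-\bh_{i(s)}(p_s)\big)
\]
from below. Within a phase the $\bh$-terms telescope, so the first $\ell$ steps
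of phase $i$ contribute at least $\ell\bg_i-2K\ov$ to this sum. Consider
round~$j$.
\begin{itemize}
\item A complete phase has $|\ell-\lambda_ij|<1$, and so contributes at least
$j\lambda_i\bg_i-3K\ov$. Hence the complete round contributes at least
$j\Delta(x)-3kK\ov\ge-3kK\ov$.
\item Any initial part of a phase has $\ell\le\lambda_ij+1$, and so contributes
at least $-(\lambda_ij+3)K\ov$. Hence any initial part of the round contributes
at least $-(j+3k)K\ov$.
\end{itemize}
If step $t\ge1$ belongs to round $j$, the whole sum is therefore at least
\[
-\big(3k(j-1)+j+3k\big)K\ov\ \ge\ -4kKj\,\ov .
\]
The earlier rounds have at least $1,2,\ldots,j-1$ steps, so
$t\ge1+j(j-1)/2\ge j^2/4$. Thus $j\le2\sqrt t$, and we can take $B=8kK$.\qed
\end{proof}

We now derive~\eqref{eq-tail} with $C=4dB^2$. Start in $p\bn$. Since $\Term$ is
integer-valued, we may assume $t\in\N$. If $B\sqrt t>n/2$, then $Ct/n^2>1$ and
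there is nothing to prove. Otherwise, by~\eqref{eq-path}, termination within
$t$ steps forces $\mart_s(c)<-n/2$ for some counter $c$ and some $s\le t$.
Applying~(K) to each counter gives
\[
\calP^\eta_{p\bn}[\Term\le t]\ \le\ d\cdot\frac{B^2t}{(n/2)^2}
\ =\ \frac{Ct}{n^2}.
\]
This completes the proof of Proposition~\ref{prop-main} and
Theorem~\ref{thm-main}.

\subsection{Linearity of Angelic Termination Time}
\label{sec-angel}

The angelic counterpart, Theorem~2 of~\cite{BCKNV}, can also be read off from
the flows. As in~\cite{BCKNV}, we treat one counter at a time. Here we use
Farkas' lemma~\cite{Schrijver}: if $b\cdot y\ge0$ for all $y\ge0$ with $Ay=0$,
then $b+A^{\top}z\ge0$ for some~$z$.

\begin{theorem}
Let $\A$ be strongly connected. If some flow is not sustainable, then
$\term_a(n)\in\bigO(n)$. Otherwise, \eqref{eq-tail} holds for all strategies
with a common constant $C$, so that $\term_a(n)\in\Omega(n^2)$ and
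$\inf_{p,\sigma}\calP^\sigma_{p\bn}[\Term\ge n^{2-\varepsilon}]\to1$ for every
$\varepsilon>0$. Which case holds is decidable in polynomial time.
\end{theorem}
\begin{proof}
The cases are distinguished by minimizing $\Delta(x)(c)$ over all flows, once
for each counter~$c$.

Suppose $\Delta(x)(c)<0$. Then Lemma~\ref{lem-split} gives an $i$ with
$\bg_i(c)<0$. Play $\sigma_i$ forever from a configuration of size $n$. The
process~\eqref{eq-mart} with $i(s)=i$ is a martingale, so it has mean $\zv$ at
the bounded stopping time $\tau=\min(\Term,H)$. With $K$ as in
Lemma~\ref{lem-rounds}, this gives $|\bg_i(c)|\cdot\Exp[\tau]\le n+3K$. Now let
$H\to\infty$.

Suppose instead that all flows are sustainable. Take one variable for each
transition leaving a nondeterministic state, and one for the outflow of each
probabilistic state, which is split according to (F3). Apply Farkas' lemma with
$Ay=0$ expressing (F2) and $b\cdot y$ the effect on counter $c$. Doing this for
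every $c$ yields $\bz\colon Q\to\R^d$ such that $\bu+\bz(q)-\bz(p)\ge\zv$ holds
for each transition $(p,\bu,q)$ with $p\in Q_n$, and holds on average at each
$p\in Q_p$. So, under any strategy, the vector
$\bw_s=\bu_s+\bz(p_s)-\bz(p_{s-1})$ has a non-negative conditional mean given
the first $s-1$ steps. Subtracting these means gives a martingale
$\mart_t\le\sum_{s\le t}\bw_s=\bv_t-\bv_0+\bz(p_t)-\bz(p_0)$. Both $\bz$ and
the increments of $\mart_t$ are bounded independently of the strategy.
Hence~\eqref{eq-path} holds with a common $B$, and~\eqref{eq-tail} follows as
before.\qed
\end{proof}

\section{DAG-like VASS MDPs \& Conclusion}
\label{sec-general}

Br\'azdil et al.\ extend Theorem~\ref{thm-main} to a class of systems that need
not be strongly connected. The limit argument covers this class too.

An \emph{end component} is a non-empty set $M$ of states which, together with
the transitions inside it, forms a strongly connected VASS MDP. In particular,
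no transition leads out of $M$ from a probabilistic state. The maximal end
components (MECs) are disjoint and computable in polynomial
time~\cite{deAlfaro}. A VASS MDP is \emph{DAG-like} if no two distinct MECs are
reachable from each other.

\begin{theorem}
A DAG-like VASS MDP has $\term_d(n)\in\bigO(n)$ if and only if none of its MECs
has a sustainable flow. Moreover, all claims of Theorem~\ref{thm-main} hold for
DAG-like VASS MDPs.
\end{theorem}
\begin{proof}
If a MEC has a sustainable flow, start in that MEC and apply
Proposition~\ref{prop-main}. This gives~\eqref{eq-tail}, and with it both lower
bounds.

Conversely, let $\term_d(n)\notin\bigO(n)$, and take $y_j$ and $n_j$ as in the
proof of Lemma~\ref{lem-limit}. List the strongly connected components
$V_1,V_2,\ldots$ of $\A$ so that no transition leads to an earlier one. Let
$y_j^i$ agree with $y_j$ on the transitions starting in $V_i$ and vanish
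elsewhere. Choose the least $i$ for which $y_j^i(T)/n_j$ is unbounded, and pass
to a subsequence on which this ratio tends to infinity.

The steps starting in $V_1\cup\dots\cup V_i$ form a prefix of the path. So, as
in~(iii), $\Delta(y_j^1+\dots+y_j^i)\ge-(U+n_j)\ov$. By the choice of $i$, the
first $i-1$ summands have size $\bigO(n_j)$, whence
$\Delta(y_j^i)\ge-\bigO(n_j)\ov$. The steps starting in $V_i$ are consecutive,
so $y_j^i$ satisfies~(i), and it inherits~(ii). Thus any limit point $x$ of
$y_j^i/y_j^i(T)$ is a sustainable flow whose used transitions start in $V_i$.

The first paragraph of the proof of Lemma~\ref{lem-split} does not use strong
connectivity of $\A$. Together with (F3), it shows that the components of $x$
are end components. They lie in $V_i$, so the MECs containing them are
reachable from each other and therefore coincide. Hence $x$ is a sustainable
flow of one MEC. The criterion is decidable in polynomial time by~(LP).\qed
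\end{proof}

For systems that are not DAG-like the criterion fails: Section~4
of~\cite{BCKNV} gives an example with linear MECs and infinite expected
termination time. The argument above does not decide linearity for such
systems.

\end{document}
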